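\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\QMA}{\mathrm{QMA}}
\newcommand{\poly}{\mathit{poly}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\Large\bf Strong Error Reduction for QMA by Repeating One Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Marriott and Watrous that both
errors of a $\QMA$ verification procedure can be made exponentially small while
Merlin's message keeps its length.
Arthur performs one test, the Hadamard test for a product of two reflections,
repeatedly on the same register, and counts the successes.
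Earlier proofs split the state space into invariant subspaces of dimension at
most two.
No such splitting is needed here.
The fact that a unitary operator commutes with its adjoint, together with one
line of algebra, shows that the new acceptance operator is a binomial tail
evaluated at the old one.
The construction is exact over the original gate set, and the same calculation
also analyzes the original procedure of Marriott and Watrous.
\end{abstract}


\section{Introduction}

Quantum certificates were proposed by Knill \cite{Knill96} and developed by
Kitaev (see \cite{KitaevS+02}) as a quantum counterpart to the certificates
that define $\mathrm{NP}$.
An all-powerful Merlin sends a quantum state to Arthur, who examines it with a
polynomial-time quantum computation and then accepts or rejects.
The languages that can be verified in this way with bounded error form the
class $\QMA$.

When the certificate is classical, Arthur can lower his error by checking it
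many times.
A quantum certificate may be ruined by the first check, and Kitaev's method of
error reduction therefore asks Merlin for many copies.
Marriott and Watrous \cite[Theorem~3.3]{MarriottW05} proved that one copy is
enough: an inverse-polynomial gap between completeness and soundness can be
turned into exponentially small error with no change in the length of the
message.
This is known as \emph{strong error reduction}.
They used it to derive $\QMA\subseteq\mathrm{PP}$ and to show that messages of
logarithmic length add nothing to $\mathrm{BQP}$.

Several proofs of this theorem have been given.
The original one alternates two measurements.
It attaches four vectors to each eigenvector of the acceptance operator,
computes the transitions among them, sets aside the eigenvalues 0 and 1, and
then handles superpositions by an orthogonality argument.
These steps amount to Jordan's lemma, which decomposes a space carrying two
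projections into invariant subspaces of dimension at most two.
Later accounts follow the same plan \cite{Regev06,VidickW16}, as do recent ones
\cite{BartusekS26,ShalitZ26}.
Nagaj, Wocjan, and Zhang \cite{NagajW+09} obtained a faster procedure by
running phase estimation on a product of two reflections.
Their proof combines Jordan's lemma with the error analysis of phase estimation
and a median argument.
Fefferman et al.\ \cite{FeffermanK+16} saved space by composing several stages
of amplification, among them one-sided repetitions of the kind also studied in
\cite{HarrowL+17}.
Gily\'en, Su, Low, and Wiebe \cite{GilyenS+19} deduced the theorem from singular
value transformation, which rests on a version of the same decomposition, on
quantum signal processing, and on polynomial approximation of the sign function.

This paper gives a proof that needs none of these tools.
The Hadamard test for a unitary operator $W$ succeeds with probability given by
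the operator $E=(2I+W+W^{\dagger})/4$.
The test commutes with $E$, so repeating it gives binomial statistics in $E$.
If $W$ is the product of the reflection about Arthur's initial states and the
reflection about the states he accepts, then $E$ acts on initial states exactly
as his acceptance operator does.
That is the whole argument, apart from the tail bound already needed for
classical majority voting.
All messages are treated at once, so there are no auxiliary vectors, angles, or
degenerate cases, and no separate step for a Merlin who sends a superposition.

The ingredients have a history.
The threshold rule and the resulting binomial formula are those of
\cite{MarriottW05}.
The closest procedure is that of \cite{NagajW+09}, from which we take the
operator $W$; such products of reflections come from amplitude amplification
and quantum walks \cite{BrassardH+02,Szegedy04}.
Repeating the Hadamard test on one register is the first step of Kitaev's
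eigenvalue measurement \cite{Kitaev95}.
In operator theory, $E$ is the ``closeness operator'' of two projections
\cite{Davis58}, and identity \eqref{eq:key} below is an operator form of the
familiar relation between the spectrum of $W$ and the angles between two
subspaces.
What is new, as far as we know, is the observation that this test and this
identity prove the theorem by themselves.
Our procedure runs the original circuit the same number of times as that of
\cite{MarriottW05}, up to a constant factor.
It does not achieve the later savings in time and space.

\subsection*{Organization of the paper}

Section~\ref{sec:background} fixes conventions and states the tail bound.
Section~\ref{sec:QMA} defines $\QMA$, proves the theorem, and then shows that
the same calculation covers alternating measurements.
Section~\ref{sec:open} poses two questions.


\section{Background Information}
\label{sec:background}

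Our conventions are those of \cite{MarriottW05}.
Languages are subsets of $\Sigma^{\ast}$, where $\Sigma=\{0,1\}$.
A function $g$ from $\mathbb{N}$ to the positive integers belongs to $\poly$ if
the map $1^n\mapsto 1^{g(n)}$ is computable in polynomial time.
Once an input $x$ is fixed, functions of $|x|$ are written without their
argument.

\subsection*{Quantum computation}

Circuits are built from Toffoli gates, Hadamard gates $H$, and the gates
$S=\operatorname{diag}(1,i)$.
A family $\{A_x\}$ of circuits is \emph{generated in polynomial time} if a
description of $A_x$ can be computed from $x$ in polynomial time.

Because $S^{\dagger}=S^3$ and the other two gates are their own inverses, every
circuit can be inverted exactly.
The sign gate $S^2$ and the NOT gate $HS^2H$ are also available, and hence so is
reversible classical computation.
In particular, a circuit can multiply by $-1$ just those basis states that
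satisfy an efficiently computable condition: it computes the condition into a
work qubit, applies $S^2$ to that qubit, and uncomputes.

\subsection*{Binomial tails}

We use the following standard estimate.

\begin{prop}[Hoeffding \cite{Hoeffding63}]
\label{prop:hoeffding}
Let $Y$ count the successes in $N$ independent trials, each of which succeeds
with probability $p\in[0,1]$.
For every $\delta>0$,
\[
\Pr[Y\geq N(p+\delta)]\leq e^{-2N\delta^2}
\quad\text{and}\quad
\Pr[Y\leq N(p-\delta)]\leq e^{-2N\delta^2}.
\]
\end{prop}


\section{QMA}
\label{sec:QMA}

For $m\in\poly$, an \emph{$m$-qubit verification procedure} is a family
$\{A_x\}$ of circuits, generated in polynomial time, in which $A_x$ acts on
$m(|x|)$ message qubits and $k(|x|)$ work qubits.
Given a message $\ket{\psi}$, Arthur applies $A_x$ to $\ket{\psi}\ket{0^k}$ and
accepts if a measurement of the first qubit gives 1.

\begin{definition}
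Let $a,b:\mathbb{N}\rightarrow[0,1]$ be computable in time polynomial in $n$ on
argument $n$.
A language $L$ belongs to $\QMA_m(a,b)$ if some $m$-qubit verification procedure
has these two properties.
\begin{enumerate}
\item If $x\in L$, then some message is accepted with probability at least $a$.
\item If $x\notin L$, then no message is accepted with probability more than $b$.
\end{enumerate}
\end{definition}

Fix $x$ and write $A$ for $A_x$.
Let
\[
J=I_m\otimes\ket{0^k},\qquad
\Pi=\ket{1}\bra{1}\otimes I_{m+k-1},\qquad
Q=J^{\dagger}A^{\dagger}\Pi A J,
\]
where $I_n$ is the identity on $n$ qubits.
The map $J$ appends the work qubits to a message, and $J^{\dagger}J=I$.
Arthur accepts $\ket{\psi}$ with probability $\bra{\psi}Q\ket{\psi}$, and we call
$Q$ the \emph{acceptance operator}.
It is Hermitian, its eigenvalues lie in $[0,1]$, and the largest of them is the
maximum probability of acceptance.

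\subsection*{Strong error reduction}

\begin{theorem}[Marriott and Watrous]
\label{thm:main}
Let $m,q,r\in\poly$, and suppose that $a(n)-b(n)\geq 1/q(n)$ for every $n$.
Then
\[
\QMA_m(a,b)\subseteq\QMA_m(1-2^{-r},2^{-r}).
\]
\end{theorem}

\begin{proof}
Take a language $L\in\QMA_m(a,b)$, a verification procedure for it, and an
input $x$.
With $A$, $J$, $\Pi$, and $Q$ as above, define two reflections and their
product:
\[
R=A^{\dagger}(2\Pi-I)A,\qquad F=2JJ^{\dagger}-I,\qquad W=FR.
\]
Let $N=2q^2r$ and $t=\lceil N(a+b)/2\rceil$.
The new procedure $B$ receives an $m$-qubit message $\ket{\psi}$ and acts as
follows.
\begin{enumerate}
\item
Prepare $J\ket{\psi}=\ket{\psi}\ket{0^k}$ in a register $\mathsf{X}$.
\item
Perform this test $N$ times.
Take a fresh qubit in state $\ket{0}$, apply $H$ to it, use it to control an
application of $W$ to $\mathsf{X}$, apply $H$ to it again, and measure it.
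The outcome 0 is a \emph{success}.
\item
Accept if and only if there were at least $t$ successes.
\end{enumerate}

Before its measurement, a test maps $\ket{0}\ket{v}$ to
$\ket{0}K_0\ket{v}+\ket{1}K_1\ket{v}$, where $K_0=(I+W)/2$ and $K_1=(I-W)/2$.
Since $W$ is unitary, $K_0$, $K_1$, and their adjoints all commute, and
\[
K_0^{\dagger}K_0=E,\qquad K_1^{\dagger}K_1=I-E,\qquad\text{where}\quad
E=\tfrac14\,(2I+W+W^{\dagger}).
\]
A sequence of outcomes $z_1,\ldots,z_N$ with $j$ successes therefore has
probability
\begin{equation}\label{eq:sequence}
\bigl\|K_{z_N}\cdots K_{z_1}J\ket{\psi}\bigr\|^2
=\bra{\psi}J^{\dagger}E^j(I-E)^{N-j}J\ket{\psi}.
\end{equation}
Summing over the accepting sequences shows that the acceptance operator of $B$
is $J^{\dagger}f(E)J$, where
\[
f(p)=\sum_{j=t}^{N}\binom{N}{j}p^j(1-p)^{N-j}.
\]

Next, using $W^{\dagger}=RF$, $FJ=J$, and $J^{\dagger}RJ=2Q-I$, we find
\[
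(W+W^{\dagger})J=(FR+RF)J=(F+I)RJ=2JJ^{\dagger}RJ=2J(2Q-I),
\]
which says that
\begin{equation}\label{eq:key}
EJ=JQ.
\end{equation}
Hence $E^iJ=JQ^i$ for every $i\geq 0$, and the acceptance operator of $B$ is
$J^{\dagger}f(E)J=f(Q)$.

The eigenvalues of $f(Q)$ are the numbers $f(p)$, for $p$ an eigenvalue of $Q$,
and $f(p)$ is the probability of at least $N(a+b)/2$ successes in $N$
independent trials of bias $p$.
Apply Proposition~\ref{prop:hoeffding} with $\delta=1/(2q)\leq(a-b)/2$, for which
$2N\delta^2=r$.
If $x\in L$, some eigenvalue of $Q$ has $p\geq a$, and so
$f(p)\geq 1-e^{-r}$.
If $x\notin L$, every eigenvalue of $Q$ has $p\leq b$, and so
$f(p)\leq e^{-r}$.
As $e^{-r}\leq 2^{-r}$, the procedure $B$ has the required completeness and
soundness.

It remains to write $B$ as a circuit.
The controlled $W$ consists of four operations: apply $A$; flip the sign if the
control is 1 and the first qubit of $\mathsf{X}$ is 0; apply $A^{\dagger}$; flip
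the sign if the control is 1 and the last $k$ qubits of $\mathsf{X}$ are not
all~0.
The $N$ control qubits are not used by later tests, so instead of measuring them
we may count their zeros reversibly at the end, compare the count with $t$, and
swap the answer into the first qubit.
All of this is exact over our gate set and can be generated from $x$ in
polynomial time.
Every added qubit is a work qubit, so the message still has length $m$.
\end{proof}

\subsection*{Alternating measurements}

The proof is now complete, but it is worth noting that it also explains the
procedure of \cite{MarriottW05}.
That procedure needs no controlled $W$, and it uses one application of $A$ or
$A^{\dagger}$ per trial where $B$ uses two.
Up to a change of basis by $A$, it is the one described in the following
proposition.

\begin{prop}
Replace step 2 of $B$ by $N$ measurements of the observables $R,F,R,F,\ldots$
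on $\mathsf{X}$, with outcomes $s_1,\ldots,s_N\in\{+1,-1\}$.
Put $s_0=1$, and call measurement $i$ a success if $s_i=s_{i-1}$.
Then the acceptance operator is again $f(Q)$.
\end{prop}

\begin{proof}
Let $\ket{v_i}$ be the unnormalized state after $i$ measurements, so that
$\ket{v_0}=J\ket{\psi}$.
For odd $i$ we have $F\ket{v_{i-1}}=s_{i-1}\ket{v_{i-1}}$, and therefore
\[
\ket{v_i}=\tfrac12(I+s_iR)\ket{v_{i-1}}
=\tfrac12(I+s_is_{i-1}W^{\dagger})\ket{v_{i-1}}.
\]
For even $i$ the roles of $R$ and $F$ are exchanged, and the last expression has
$W$ in place of $W^{\dagger}$.
Thus a success applies $K_0$ or $K_0^{\dagger}$, and a failure applies $K_1$ or
$K_1^{\dagger}$.
These operators commute, so each pattern with $j$ successes has the probability
on the right side of \eqref{eq:sequence}.
The claim follows from \eqref{eq:key} as before.
\end{proof}


\section{Open questions}
\label{sec:open}

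Two refinements of Theorem~\ref{thm:main} still have longer proofs.

\begin{itemize}
\item
The procedure of \cite{NagajW+09} runs the original circuit $O(qr)$ times,
whereas $B$ runs it $O(q^2r)$ times.
Is there an equally short proof of the better bound?

\item
The unitary procedures of \cite{FeffermanK+16} add only $O(\log(qr))$ work
qubits, whereas $B$ keeps one qubit for each test.
The operator applied to $\mathsf{X}$ depends only on the number of successes and
not on their order.
Can this symmetry be used to give a short proof of the space bound, with a
circuit that is exact over the same gate set?
\end{itemize}


\end{document}
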